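\documentclass[leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Equality of Bohmian and Wigner measures]
{Bohmian and Wigner measures: a sharp criterion for equality in the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a sequence of wave functions has the same limiting Bohmian measure and Wigner measure. For sequences bounded in the semi-classical Sobolev space of order $3/2$, this happens if and only if the position and current densities vary slowly on the scale of the wave-length. The statement is false for every smaller Sobolev exponent. Its proof is based on a sharp cubic inequality for the Fourier coefficients of functions of modulus one. For solutions of the Schr\"odinger equation, bounded energy is enough and the condition on the current is redundant: the two measures agree if and only if $\e\nabla|\psi^\e|$ tends to zero in $L^2$, locally in space and time.
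\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Let $\psi^\e$ be the wave function of a quantum particle in a potential $V$, so that
\begin{equation}\label{schro}
i\e\partial_t\psi^\e=-\frac{\e^2}{2}\Delta\psi^\e+V(x)\psi^\e,\qquad \psi^\e(0,x)=\psi_0^\e(x),
\end{equation}
with $x\in\R^d$ and a small \emph{semi-classical parameter} $\e>0$. Its position density, current density and velocity field are
\begin{equation}\label{densities}
\rho^\e=|\psi^\e|^2,\qquad J^\e=\e\im\big(\overline{\psi^\e}\nabla\psi^\e\big),\qquad u^\e=J^\e/\rho^\e .
\end{equation}
There are two natural ways of attaching a phase space distribution to $\psi^\e$. One is the Wigner function $w^\e$. Its limit $w$ as $\e\to0_+$, the \emph{Wigner measure}, gives the classical limit of expectation values \cite{GMMP,LiPa}. The other is the \emph{Bohmian measure} $\beta^\e=\rho^\e\,\delta(p-u^\e)$ of Markowich, Paul and Sparber \cite{MPS1}, which is the joint law of position and momentum in Bohmian mechanics. Its limit $\beta$ has the same density and current as $w$, but in general $\beta\ne w$. Deciding when $\beta=w$ amounts to deciding when Bohmian particles have the correct classical statistics in phase space.

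The general comparison theorem of \cite[Theorem 4.8]{MPS1} states that $\beta=w$ if $\psi^\e=\sqrt{\rho^\e}e^{iS^\e/\e}$ has bounded mass and kinetic energy and
\begin{equation}\label{old}
\e\nabla\sqrt{\rho^\e}\to0\ \text{ in }L^2_{\rm loc},\qquad \e\sup_{\Omega^\e}|D^2S^\e|\to0,
\end{equation}
where $\Omega^\e$ is an open set containing $\supp\rho^\e$. Under additional bounds the first condition is also necessary \cite[Corollary 4.9]{MPS1}. The same paper proves $\beta=w$ for WKB solutions of \eqref{schro} before caustics. In \cite{MPS2} the same authors showed that, for $d=1$ and initial data with equal mono-kinetic limits, $\beta=w$ on any time interval on which $w$ is mono-kinetic. They also gave an example in which the two measures agree without being mono-kinetic. Figalli, Klein, Markowich and Sparber \cite{FKMS} computed $\beta$ for finite sums of WKB states, under a non-degeneracy condition on the phases, and found that $\beta=w$ only in the case of a single phase. More recently, Golse and M\"oller \cite{GoMo} gave further sufficient conditions for $w$ to be mono-kinetic. We are not aware of a condition which is both necessary and sufficient outside such special classes.

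We shall give such a condition. Call a sequence $f^\e$ \emph{slowly varying} if $f^\e(\cdot+\e y)-f^\e\to0$ in $L^1_{\rm loc}$ for each fixed $y$. Our main result, Theorem \ref{thmain}, implies that in every dimension
\begin{equation}\label{criterion}
\beta=w\quad\Longleftrightarrow\quad\text{$\rho^\e$ and $J^\e$ are slowly varying},
\end{equation}
for all sequences bounded in the $\e$-scaled Sobolev space $H^{3/2}_\e$. Sufficiency needs only a bound in $H^1_\e$ and contains the theorem based on \eqref{old}. No phase function is involved and nodes are allowed. The exponent $3/2$ is optimal: Theorem \ref{thsharp} provides one sequence, bounded in $H^s_\e$ for all $s<3/2$, for which \eqref{criterion} fails. For solutions of \eqref{schro} more is true. Assuming only bounded mass and energy, we prove in Theorem \ref{thdyn} that on any open region of space-time
\begin{equation}\label{criteriondyn}
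\beta=w\quad\Longleftrightarrow\quad\e\nabla\sqrt{\rho^\e}\to0\ \text{ in }L^2_{\rm loc}.
\end{equation}
For solutions, the second hypothesis in \eqref{old} can therefore be dropped altogether.

The difficult part is the necessity in \eqref{criterion}. As in \cite{MPS1}, a comparison of second moments rules out oscillations of the modulus. It says nothing about the phase, and fourth moments, which would detect oscillations of the phase, need not be finite. We replace them by the inequality
\begin{equation}\label{cubicintro}
\frac1{2\pi}\int_0^{2\pi}|g'(s)|^3\,ds\le\sum_{n\in\Z}|n|^3|a_n|^2,\qquad g=\sum_{n\in\Z}a_ne^{ins},\quad |g|=1,
\end{equation}
which we derive, with a remainder, from a sum of squares identity. It is applied to a stationary random function, obtained by magnifying $\psi^\e$ around a randomly chosen point. This last device is borrowed from the Young measures on micropatterns of Alberti and M\"uller \cite{AlMu}.

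\section{The two limiting measures}\label{sec:prelim}

\subsection{Definitions and known facts}

Throughout, $\e$ runs through a sequence in $(0,1]$ tending to zero. Until Section \ref{sec:dyn} there is no time variable. We write
\[
\tau_yf(x):=f(x+\e y),\qquad \|f\|_{H^s_\e}:=\|(1-\e^2\Delta)^{s/2}f\|_{L^2(\R^d)},
\]
and we always assume
\begin{equation}\label{A1}
\sup_\e\|\psi^\e\|_{H^1_\e}<+\infty.\tag{A.1}
\end{equation}
In particular $\|\tau_y\psi^\e-\psi^\e\|_{L^2}\le C|y|$. Setting $u^\e=0$ where $\psi^\e=0$, we have almost everywhere
\begin{equation}\label{Ekin}
|\e\nabla\psi^\e|^2=\rho^\e|u^\e|^2+|\e\nabla\sqrt{\rho^\e}|^2 .
\end{equation}
The Bohmian measure and the Wigner function are defined by
\begin{gather*}
\langle\beta^\e,\varphi\rangle=\int\rho^\e(x)\varphi(x,u^\e(x))\,dx,\qquad\varphi\in C_0(\R^{2d}),\\
w^\e(x,p)=(2\pi)^{-d}\int\tau_{-y/2}\psi^\e(x)\,\overline{\tau_{y/2}\psi^\e(x)}\,e^{iy\cdot p}\,dy .
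\end{gather*}
Along a subsequence, which we fix, $\beta^\e\to\beta$ weak-$*$ and $w^\e\to w$ in $\mathcal S'$. Both limits are finite non-negative measures. For both, the moments of order zero and one in $p$ are the weak limits $\rho$ and $J$ of $\rho^\e$ and $J^\e$; see \cite{GMMP,LiPa} and \cite[Section 3.1]{MPS1}. Moreover, for $\chi\in C_c(\R^d)$ and $y\in\R^d$,
\begin{equation}\label{char}
\begin{aligned}
\iint\chi(x)e^{iy\cdot p}\,d\beta&=\lim_{\e\to0_+}\int\chi\,\rho^\e e^{iy\cdot u^\e}dx,\\
\iint\chi(x)e^{iy\cdot p}\,dw&=\lim_{\e\to0_+}\int\chi\,\overline{\psi^\e}\,\tau_y\psi^\e\,dx .
\end{aligned}
\end{equation}
The first formula holds because the second moments of $\beta^\e$ in $p$ are bounded. For the second, the functions $y\mapsto\int\chi\,\tau_{y/2}\psi^\e\,\overline{\tau_{-y/2}\psi^\e}\,dx$ converge to the left hand side as distributions. They are uniformly bounded and uniformly Lipschitz, so they converge pointwise. The shift of $x$ by $\e y/2$ does not affect the limit.

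\subsection{Slowly varying densities}

Let $\Omega\subseteq\R^d$ be open. We say that $\beta=w$ \emph{over} $\Omega$ if the two measures agree on $\Omega\times\R^d_p$.

\begin{definition}
A sequence $f^\e$ is \emph{slowly varying} in $\Omega$ if $\tau_yf^\e-f^\e\to0$ in $L^1_{\rm loc}(\Omega)$ for every $y\in\R^d$.
\end{definition}

Sequences which converge in $L^1_{\rm loc}(\Omega)$ are slowly varying, but the definition also allows oscillation and concentration on all scales much larger than $\e$. For necessary conditions we have to exclude kinetic energy on scales much \emph{smaller} than $\e$. This is expressed by
\begin{equation}\label{A2}
\lim_{y\to0}\,\sup_\e\|\e\nabla(\tau_y\psi^\e-\psi^\e)\|_{L^2(K)}=0\quad\text{for all compact }K\subset\Omega.\tag{A.2}
\end{equation}
By Plancherel's theorem, \eqref{A2} follows from a bound in $H^s_\e$ for any $s>1$. Since $\overline{\psi^\e}\,\e\nabla\psi^\e=\frac\e2\nabla\rho^\e+iJ^\e$, assumptions \eqref{A1} and \eqref{A2} imply
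\begin{equation}\label{equi}
\lim_{y\to0}\,\sup_\e\Big(\|\tau_yJ^\e-J^\e\|_{L^1(K)}+\|\e\nabla(\tau_y\rho^\e-\rho^\e)\|_{L^1(K)}\Big)=0 .
\end{equation}
The first part of the next lemma is a local form of the argument in \cite[Corollary 4.9]{MPS1}.

\begin{lemma}\label{lemenergy}
Assume \eqref{A1} and \eqref{A2}. Then, for $0\le\chi\in C_c(\Omega)$,
\begin{equation}\label{second}
\limsup_{\e\to0_+}\int\chi\,|\e\nabla\sqrt{\rho^\e}|^2dx\le\iint\chi|p|^2dw-\iint\chi|p|^2d\beta .
\end{equation}
Furthermore, $\rho^\e$ is slowly varying in $\Omega$ if and only if $\e\nabla\sqrt{\rho^\e}\to0$ in $L^2_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Fix $j$ and put $A^\e=\e\partial_j\psi^\e$ and, for $h>0$,
\[
D_h^\e=h^{-1}(\tau_{he_j}\psi^\e-\psi^\e)=\int_0^1\tau_{she_j}A^\e\,ds .
\]
By \eqref{A2}, $D^\e_h-A^\e\to0$ in $L^2_{\rm loc}(\Omega)$ as $h\to0$, uniformly in $\e$. By \eqref{char},
\[
\lim_{\e\to0_+}\int\chi|D_h^\e|^2dx=\iint\chi\,\frac{2-2\cos(hp_j)}{h^2}\,dw .
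\]
The fraction lies between $0$ and $p_j^2$ and tends to $p_j^2$ as $h\to0$. Hence $\int\chi|A^\e|^2dx\to\iint\chi p_j^2\,dw$. On the other hand $\iint\chi|p|^2d\beta\le\liminf\int\chi\rho^\e|u^\e|^2dx$, and so \eqref{Ekin} gives \eqref{second}.

If $\e\nabla\sqrt{\rho^\e}\to0$ in $L^2_{\rm loc}$, then $\e\nabla\rho^\e\to0$ in $L^1_{\rm loc}$, and $\rho^\e$ is slowly varying. Conversely, let $\rho^\e$ be slowly varying. By \eqref{equi}, $h^{-1}(\tau_{he_j}\rho^\e-\rho^\e)$ approximates $\e\partial_j\rho^\e$ uniformly in $\e$, so $\e\partial_j\rho^\e\to0$ in $L^1_{\rm loc}$. We have $|\e\partial_j\sqrt{\rho^\e}|\le|A^\e|$ and $h|D^\e_h|\le2\sqrt{\rho^\e}+|\tau_{he_j}\rho^\e-\rho^\e|^{1/2}$. Therefore
\[
|\e\partial_j\sqrt{\rho^\e}|^2\le|A^\e|\,|A^\e-D_h^\e|+\frac1h\Big(|\e\partial_j\rho^\e|+|A^\e|\,|\tau_{he_j}\rho^\e-\rho^\e|^{1/2}\Big).
\]
We integrate over a compact set, let $\e\to0_+$, and then let $h\to0$.
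\end{proof}

\section{A cubic inequality for functions of modulus one}\label{sec:cubic}

\subsection{The periodic case}

Let $v$ be a smooth, real, $L$-periodic function on $\R$. We denote the mean over a period by $\langle\cdot\rangle$, put $\Gamma=\frac{2\pi}L\Z$, and expand
\[
v(s)=\sum_{k\in\Gamma}\hat v_ke^{iks},\qquad g(s):=\exp\Big(i\int_0^sv\Big)=\sum_{n\in\langle v\rangle+\Gamma}a_ne^{ins}.
\]
All coefficients decay rapidly. From $|g|=1$ and $v=-i\bar gg'$ we get
\begin{equation}\label{orth}
\sum_na_n\overline{a_{n-k}}=\delta_{k,0},\qquad\sum_nn\,a_n\overline{a_{n-k}}=\hat v_k .
\end{equation}
Let $\mu[v]=\sum_n|a_n|^2\delta_n$, and define $\nu[v]$ by $\int F\,d\nu[v]=\langle F(v)\rangle$. These probability measures are the quantum and the Bohmian momentum distributions of $g$. In signal analysis they are the power spectrum and the law of the instantaneous frequency, and relations between their low moments are classical, cf.\ \cite{Fi}. We shall use
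\begin{equation}\label{mucar}
\int e^{irp}\,d\mu[v]=\Big\langle\exp\Big(i\int_\cdot^{\cdot+r}v\Big)\Big\rangle,\qquad\int p^2\,d\mu[v]=\langle v^2\rangle .
\end{equation}
The following identity describes what happens to $\mu[v]$ when $v$ is slowed down by a factor two. For $0\le t\le k$ let
\begin{equation}\label{q}
q_{k,t}(n):=(n-t)_+-(n-k+t)_+=\int_t^{k-t}\mathbf 1_{\{\xi<n\}}\,d\xi,
\end{equation}
where the integral is oriented, and for $k\in\Gamma$, $k>0$, put
\[
Z_k(t,b):=\sum_nq_{k,t}(n-b)\,a_n\overline{a_{n-k}} .
\]

\begin{lemma}\label{lemsos}
For every $b\in\R$,
\begin{equation}\label{sos}
\int(p-b)_+^3\,d\big(\mu[v]-\mu[v(\cdot/2)]\big)=\frac32\sum_{k\in\Gamma,\,k>0}\int_0^k|Z_k(t,b)|^2dt .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $v-b$, we may assume $b=0$. For $n,m\in\R$ and $k\ge0$ define the symmetric kernels
\[
f(n,m)=3\int_0^\infty(n-t)_+(m-t)_+\,dt,\qquad M_k(n,m)=3\int_0^kq_{k,t}(n)q_{k,t}(m)\,dt .
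\]
Both vanish if $\min(n,m)\le0$. By \eqref{q}, $M_k$ does not change if an argument larger than $k$ is replaced by $k$. Direct integration gives
\begin{align*}
2f(n,m)&=m^2(3n-m)&&\text{for }0\le m\le n,\\
M_k(n,m)&=2f(n,m)-(n+m-k)_+^3&&\text{for }0\le n,m\le k .
\end{align*}
Write $n\vee m=\max(n,m)$. We claim that, whenever $n_1+n_2=n_3+n_4$,
\begin{multline}\label{pointwise}
M_{|n_1-n_3|}(n_1\vee n_3,\,n_2\vee n_4)+M_{|n_1-n_4|}(n_1\vee n_4,\,n_2\vee n_3)\\
=2\sum_{i=1}^2\sum_{j=3}^4f(n_i,n_j)-(n_3+n_4)_+^3 .
\end{multline}
Both sides are invariant under $n_1\leftrightarrow n_2$, under $n_3\leftrightarrow n_4$, and under the exchange of the pairs $(n_1,n_2)$ and $(n_3,n_4)$. We may thus assume $n_1\ge n_3\ge n_4\ge n_2$. With $k=n_1-n_3=n_4-n_2$ and $l=n_1-n_4=n_3-n_2$, the left hand side is $M_k(n_1,n_4)+M_l(n_1,n_3)$. There are four cases.

If $n_3\le0$, all terms vanish.

If $n_4\le0<n_3$, then $M_k(n_1,n_4)=0$ and $n_3\le n_1\le l$. Both sides equal $2f(n_1,n_3)-(n_3+n_4)_+^3$.

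If $n_2\le0<n_4$, then $n_4\le k\le n_1$ and $n_3\le l\le n_1$. The left hand side is
\[
M_k(k,n_4)+M_l(l,n_3)=n_3^3+n_4^3-3n_2(n_3^2+n_4^2)=:T .
\]
The right hand side is $n_3^2(3n_1-n_3)+n_4^2(3n_1-n_4)-(n_3+n_4)^3$. This equals $T$ because $n_1=n_3+n_4-n_2$.

If $n_2>0$, the left hand side is $M_k(k,k)+M_l(l,l)=k^3+l^3$. The right hand side is
\[
T+n_2^2(3n_3-n_2)+n_2^2(3n_4-n_2)=(n_4-n_2)^3+(n_3-n_2)^3 .
\]
This proves \eqref{pointwise}.

Now multiply \eqref{pointwise} by $a_{n_1}a_{n_2}\overline{a_{n_3}a_{n_4}}$ and sum over $n_1+n_2=n_3+n_4$. By \eqref{orth}, each of the four kernels $f(n_i,n_j)$ contributes $\sum_nf(n,n)|a_n|^2=\int p_+^3\,d\mu[v]$. The function of modulus one associated to $v(\cdot/2)$ is $g(\cdot/2)^2$, so $(n_3+n_4)_+^3$ contributes $8\int p_+^3\,d\mu[v(\cdot/2)]$. Hence the right hand side of \eqref{pointwise} sums to $8$ times the left hand side of \eqref{sos}.

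The two terms on the left of \eqref{pointwise} have equal sums. In the first, the indices with $n_1-n_3=k>0$ contribute
\[
\sum_{n_1,n_4}M_k(n_1,n_4)\,a_{n_1}\overline{a_{n_1-k}}\;\overline{a_{n_4}}\,a_{n_4-k}=3\int_0^k|Z_k(t,0)|^2dt .
\]
Those with $n_1-n_3=-k$ contribute the same amount, and $M_0=0$. The total is $12\sum_{k>0}\int_0^k|Z_k(t,0)|^2dt$, and \eqref{sos} follows.
\end{proof}

Iterating the lemma, we can compare $\mu[v]$ with $\nu[v]$. Put
\[
F_R(p):=\int_{-R}^R(p-b)_+^3\,db .
\]

\begin{proposition}\label{propcubic}
For every $b\in\R$,
\begin{equation}\label{cubic}
\int(p-b)_+^3\,d\big(\mu[v]-\nu[v]\big)\ge\frac32\sum_{k>0}\int_0^k|Z_k(t,b)|^2dt\ge0 .
\end{equation}
Moreover, for $R\ge2A>0$,
\begin{equation}\label{stability}
\sum_{0<k\le A}k^3|\hat v_k|^2\le8R\int F_R\,d\big(\mu[v]-\nu[v]\big)+6A^3\int\Big(|p|-\frac R2\Big)_+^2d\mu[v].
\end{equation}
\end{proposition}

It will be important that these bounds do not involve the period.

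\begin{proof}
By \eqref{mucar}, the characteristic function of $\mu[v(\cdot/2^j)]$ is
\[
\Big\langle\exp\Big(i\int_0^rv(\cdot+2^{-j}t)\,dt\Big)\Big\rangle,
\]
which tends to $\langle e^{irv}\rangle$ as $j\to\infty$. Thus $\mu[v(\cdot/2^j)]\to\nu[v]$ weakly. By Lemma \ref{lemsos} the integrals of $(p-b)_+^3$ do not increase along this sequence. Lower semicontinuity yields $\int(p-b)_+^3\,d\nu[v]\le\int(p-b)_+^3\,d\mu[v(\cdot/2)]$, and \eqref{cubic} follows from \eqref{sos}.

Next, $\int_{-R}^R\mathbf 1_{\{b<z\}}\,db=R+z-\vartheta(z)$, where $\vartheta(z)=\operatorname{sgn}(z)(|z|-R)_+$. Using \eqref{q} and \eqref{orth}, we obtain for $k>0$
\[
\int_{-R}^RZ_k(t,b)\,db=(k-2t)\hat v_k-\int_t^{k-t}r_k(\xi)\,d\xi,\qquad r_k(\xi):=\sum_n\vartheta(n-\xi)a_n\overline{a_{n-k}} .
\]
We solve for $(k-2t)\hat v_k$, apply the Cauchy--Schwarz inequality and integrate over $t\in[0,k]$. For $0<k\le A$ this gives
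\[
\frac{k^3}3|\hat v_k|^2\le4R\int_{-R}^R\int_0^k|Z_k(t,b)|^2dt\,db+2A^2\int_0^A|r_k(\xi)|^2d\xi .
\]
The $r_k(\xi)$ are the Fourier coefficients of $\bar g\sum_n\vartheta(n-\xi)a_ne^{ins}$. Since $|g|=1$, Parseval's identity shows that for $0\le\xi\le A$
\[
\sum_k|r_k(\xi)|^2=\int\vartheta(p-\xi)^2\,d\mu[v]\le\int\Big(|p|-\frac R2\Big)_+^2d\mu[v].
\]
Summing over $k$ and using \eqref{cubic}, we arrive at \eqref{stability}.
\end{proof}

\begin{remark}
Adding \eqref{cubic} for $v$ and $-v$, with $b=0$, gives \eqref{cubicintro} for smooth $g$. The constant is sharp. Indeed, one always has $\sum n^3|a_n|^2=\langle v^3\rangle$. So equality holds for finite Blaschke products, for which $v\ge0$ and $a_n=0$ when $n<0$.
\end{remark}

\subsection{The stationary case}

We now drop periodicity and smoothness. A random element of $L^1_{\rm loc}(\R;\R)$ is called \emph{stationary} if its law is invariant under translations.

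\begin{proposition}\label{proprigid}
Let $v$ be stationary, and define the probability measure $\mu$ by $\int F\,d\mu=\E\int_0^1F(v(s))\,ds$. Assume that $\int|p|^3d\mu<+\infty$ and that
\begin{equation}\label{hyprigid}
\E\exp\Big(i\int_0^rv\Big)=\int e^{irp}\,d\mu\qquad\text{for all }r\ge0 .
\end{equation}
Then $v$ is almost surely a constant function.
\end{proposition}

\begin{proof}
Let $\gamma(h)=\E\int_0^1|v(s+h)-v(s)|^2ds$. This function is even, and continuous by dominated convergence. It suffices to prove $\gamma\equiv0$.

\emph{Step 1: Periodic approximation.} Let $\eta_\delta\ge0$ be a standard mollifier supported in $[-\delta,\delta]$. For an integer $L\ge5$ choose $\zeta_L\in C_c^\infty((1,L-1))$ with $0\le\zeta_L\le1$, $|\zeta_L'|\le2$ and $\zeta_L=1$ on $[2,L-2]$. Let $v_L$ be the $L$-periodic function which equals $\zeta_L\,(\eta_{1/L}*v)$ on $[0,L]$. Put
\[
\mu_L=\E\,\mu[v_L],\qquad\nu_L=\E\,\nu[v_L],\qquad\sigma_L=\E\sum_k|(\widehat{v_L})_k|^2\delta_k .
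\]
By stationarity and the continuity of $\gamma$, we have $L^{-1}\E\int_{-S}^{L+S}|v_L-v|^2ds\to0$ as $L\to\infty$, for every $S>0$. In view of \eqref{mucar} and \eqref{hyprigid}, the characteristic functions of $\mu_L$ and $\nu_L$ therefore both converge to that of $\mu$. The one of $\sigma_L$ is $\E\langle v_L(\cdot+r)v_L\rangle$, and it converges to $\int p^2d\mu-\frac12\gamma(r)$. By L\'evy's theorem, $\mu_L\to\mu$, $\nu_L\to\mu$ and $\sigma_L\to\sigma$ weakly, where $\sigma$ is an even finite measure with
\begin{equation}\label{gammasigma}
\gamma(r)=2\int(1-\cos rk)\,d\sigma(k).
\end{equation}

\emph{Step 2: Uniform integrability of $|p|^3$ with respect to $\mu_L$.} The function $\Phi(z)=\cos z-1+z^2/2$ is even, convex and positive for $z\ne0$. By \eqref{hyprigid} and stationarity,
\begin{equation}\label{Phi}
\begin{aligned}
\int\Phi(rp)\,d\mu&=\E\,\Phi\Big(\int_0^rv\Big)+\frac14\,\E\int_0^r\!\!\int_0^r|v(s)-v(t)|^2ds\,dt\\
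&=\E\,\Phi\Big(\int_0^rv\Big)+\frac12\int_0^r(r-h)\gamma(h)\,dh .
\end{aligned}
\end{equation}
In the same way \eqref{mucar} gives, with $\gamma_L(h)=\E\langle|v_L(\cdot+h)-v_L|^2\rangle$,
\[
\int\Phi(rp)\,d\mu_L=\E\Big\langle\Phi\Big(\int_\cdot^{\cdot+r}v_L\Big)\Big\rangle+\frac12\int_0^r(r-h)\gamma_L(h)\,dh .
\]
By Jensen's inequality and $0\le\zeta_L\le1$, the first term on the right is at most $\E\langle\Phi(rv_L)\rangle\le\int\Phi(rp)\,d\mu$. The definition of $v_L$ also gives $\gamma_L(h)\le2\gamma(h)+8h^2\int p^2d\mu$ for $0\le h\le1$. Together with \eqref{Phi} this yields
\[
\int\Phi(rp)\,d\mu_L\le3\int\Phi(rp)\,d\mu+Cr^4,\qquad0\le r\le1 .
\]
Let $I(a)=\int_0^a\Phi(z)z^{-4}dz$, a bounded increasing function with $I(0_+)=0$. Integrating the last inequality against $r^{-4}dr$ over $(0,1/N)$, $N\ge1$, we find
\[
I(1)\int_{|p|\ge N}|p|^3d\mu_L\le3\int|p|^3I(|p|/N)\,d\mu+\frac CN .
\]
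The right hand side is independent of $L$ and tends to zero as $N\to\infty$.

\emph{Step 3: Conclusion.} The function $F_R$ is continuous, non-negative and of at most cubic growth. Hence $\int F_R\,d\mu_L\to\int F_R\,d\mu$ by Step 2, while $\liminf\int F_R\,d\nu_L\ge\int F_R\,d\mu$. We take the expectation of \eqref{stability} for $v_L$ and let $L\to\infty$, to get
\[
\int_{(0,A)}k^3\,d\sigma\le6A^3\int\Big(|p|-\frac R2\Big)_+^2d\mu .
\]
Letting $R\to\infty$, we see that $\sigma((0,A))=0$ for all $A$. So $\sigma$ is concentrated at the origin, and $\gamma\equiv0$ by \eqref{gammasigma}.
\end{proof}

\section{Comparison of the limiting measures}\label{sec:comp}

\subsection{Wave functions along short segments}

In view of \eqref{char}, $\beta=w$ over $\Omega$ means that $\overline{\psi^\e}\tau_y\psi^\e-\rho^\e e^{iy\cdot u^\e}$ tends to zero weakly in $\Omega$, for every $y$. We shall compare this with the strong statement
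\begin{equation}\label{plane}
\overline{\psi^\e}\,\tau_y\psi^\e-\rho^\e e^{iy\cdot u^\e}\to0\quad\text{in }L^1_{\rm loc}(\Omega),\quad\text{for every }y\in\R^d .
\end{equation}
To verify \eqref{plane}, it suffices to show for fixed $y$ and $0\le\chi\in C_c(\Omega)$ that
\begin{equation}\label{planechi}
\int\chi\,\big|\overline{\psi^\e}\,\tau_y\psi^\e-\rho^\e e^{iy\cdot u^\e}\big|\,dx\to0 .
\end{equation}
If $\int\chi\,d\rho=0$, this follows from the Cauchy--Schwarz inequality. We therefore assume $\int\chi\,d\rho>0$. For small $\e$ we regard $x$ as a random point with density $\chi\rho^\e/\int\chi\rho^\e$, denote the expectation by $\E$, and introduce the random functions
\begin{equation}\label{Gv}
G^\e(s)=\frac{\psi^\e(x+\e sy)}{\psi^\e(x)},\qquad v^\e(s)=\frac{y\cdot J^\e(x+\e sy)}{\rho^\e(x)} .
\end{equation}
Here we use a representative of $\psi^\e$ which is absolutely continuous on almost every line parallel to $y$. Then $G^\e(0)=1$, $v^\e(0)=y\cdot u^\e(x)$ and $v^\e=\im(\overline{G^\e}\partial_sG^\e)$. By \eqref{A1},
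\begin{equation}\label{Gbound}
\E\big(|G^\e(s)|^2+|\partial_sG^\e(s)|^2+|v^\e(s)|\big)\le C,\quad\text{uniformly in $s$ and $\e$.}
\end{equation}

\begin{lemma}\label{lemsegment}
Assume \eqref{A1} and let $\rho^\e$ be slowly varying in $\Omega$. Then, for every $r\ge0$,
\begin{equation}\label{segment}
\E\,\Big|G^\e(r)-\exp\Big(i\int_0^rv^\e\Big)\Big|\to0 .
\end{equation}
In particular, \eqref{planechi} holds if $\int_0^1v^\e-v^\e(0)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $f^\e=|G^\e|-1$. Since $|f^\e|^2\le\big||G^\e|^2-1\big|$ and $\rho^\e$ is slowly varying, dominated convergence gives $\E\int_0^r|f^\e|^2ds\to0$. Since $f^\e(0)=0$,
\[
\sup_{[0,r]}|f^\e|^2\le2\|f^\e\|_{L^2(0,r)}\|\partial_sG^\e\|_{L^2(0,r)},
\]
and this tends to zero in probability by \eqref{Gbound}. When the supremum is less than $1$, the function $G^\e$ has no zero in $[0,r]$, and
\begin{equation}\label{polar}
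G^\e(r)=|G^\e(r)|\exp\Big(i\int_0^r\frac{v^\e}{|G^\e|^2}\,ds\Big).
\end{equation}
As $\int_0^r|v^\e|$ has bounded expectation, the difference in \eqref{segment} tends to zero in probability. It is bounded in mean square, so \eqref{segment} follows. For the last assertion take $r=1$ and note that $\overline{\psi^\e}\tau_y\psi^\e=\rho^\e G^\e(1)$.
\end{proof}

\subsection{A sufficient condition}

This part requires neither \eqref{A2} nor higher moments.

\begin{proposition}\label{propsuff}
Assume \eqref{A1}. Then $\rho^\e$ and $J^\e$ are slowly varying in $\Omega$ if and only if \eqref{plane} holds. In this case $\beta=w$ over $\Omega$, and
\begin{equation}\label{planeL2}
\tau_y\psi^\e-e^{iy\cdot u^\e}\psi^\e\to0\quad\text{in }L^2_{\rm loc}(\Omega),\quad\text{for every }y\in\R^d .
\end{equation}
\end{proposition}

\begin{proof}
If both densities are slowly varying, then $\E|v^\e(s)-v^\e(0)|\to0$ for every $s$. By dominated convergence and Lemma \ref{lemsegment} we obtain \eqref{plane}.

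Now assume \eqref{plane}. Then $\beta=w$ over $\Omega$ by \eqref{char}. We write $o(1)$ for terms tending to zero in $L^1_{\rm loc}(\Omega)$; this class is preserved by each $\tau_y$. Taking moduli in \eqref{plane} gives $\sqrt{\rho^\e}\,\tau_y\sqrt{\rho^\e}=\rho^\e+o(1)$. Replacing $y$ by $-y$ and applying $\tau_y$ gives $\sqrt{\rho^\e}\,\tau_y\sqrt{\rho^\e}=\tau_y\rho^\e+o(1)$. Hence $\rho^\e$ is slowly varying. Then \eqref{planeL2} follows from the identity
\[
|\tau_y\psi^\e-e^{iy\cdot u^\e}\psi^\e|^2=\tau_y\rho^\e-\rho^\e-2\re\Big(e^{-iy\cdot u^\e}\big(\overline{\psi^\e}\tau_y\psi^\e-\rho^\e e^{iy\cdot u^\e}\big)\Big).
\]
Consequently, for $y,z\in\R^d$,
\[
\tau_y\big(\rho^\e e^{iz\cdot u^\e}\big)=\overline{\tau_y\psi^\e}\,\tau_{y+z}\psi^\e+o(1)=\rho^\e e^{iz\cdot u^\e}+o(1).
\]
Thus $h^{-1}\rho^\e\sin(hu_j^\e)$ is slowly varying for every $h>0$. Its distance to $J_j^\e$ in $L^1$ is at most $h\int\rho^\e|u^\e|^2dx\le Ch$. Letting $h\to0$ shows that $J^\e$ is slowly varying.
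\end{proof}

\begin{remark}
Proposition \ref{propsuff} contains \cite[Theorem 4.8]{MPS1}. The first condition in \eqref{old} makes $\rho^\e$ slowly varying. With probability tending to one, $G^\e$ then has no zero in $[0,1]$, and the segment from $x$ to $x+\e y$ lies in $\supp\rho^\e$. By the second condition, the phase in \eqref{polar} with $r=1$ is $\int_0^1y\cdot\nabla S^\e(x+\e sy)\,ds=y\cdot u^\e(x)+o(1)$. Hence \eqref{plane} holds.
\end{remark}

Recall that a measure of the form $\rho(x)\,\delta(p-u(x))$ is called \emph{mono-kinetic}.

\begin{corollary}\label{cormono}
Assume \eqref{A1}, and let $\rho^\e\to\rho$ and $J^\e\to J$ strongly in $L^1_{\rm loc}(\Omega)$. Then $w=\beta=\rho\,\delta(p-J/\rho)$ over $\Omega$.
\end{corollary}

\begin{proof}
Proposition \ref{propsuff} gives $w=\beta$ over $\Omega$. Let $\varphi\in C_c(\Omega\times\R^d)$. Along a subsequence, $\rho^\e\varphi(x,u^\e)$ converges almost everywhere to $\rho\,\varphi(x,J/\rho)$, understood as zero where $\rho=0$. The sequence is uniformly integrable, and this identifies $\beta$.
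\end{proof}

The assertion about $\beta$ is essentially \cite[Theorem 3.6]{MPS1}. For $w$, \cite[Theorem 4.5]{MPS1} requires uniform convergence of $\nabla S^\e$. The result of \cite{GoMo}, as stated in \cite[Proposition 1]{GMM}, concerns wave functions without nodes. It assumes strong convergence of both densities in $L^2_{\rm loc}$, weak convergence of the energy density in $L^2$, and $\e\nabla\rho^\e\to0$ in $L^2_{\rm loc}$.

\subsection{The characterization}

For the converse we need one more assumption, which concerns only the limit:
\begin{equation}\label{A3}
\iint_{K\times\R^d}|p|^3\,dw<+\infty\quad\text{for all compact }K\subset\Omega.\tag{A.3}
\end{equation}
The $p$-marginal of $w$ is dominated by any weak limit of the momentum densities $(2\pi\e)^{-d}|\widehat{\psi^\e}(p/\e)|^2$, see \cite{GMMP,LiPa}. Hence a uniform bound in $H^{3/2}_\e$ implies all of \eqref{A1}--\eqref{A3}.

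\begin{theorem}\label{thmain}
Let $\psi^\e$ be uniformly bounded in $H^{3/2}_\e(\R^d)$ or, more generally, assume \eqref{A1}--\eqref{A3}. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\beta=w$ over $\Omega$;
\item[(ii)] $\rho^\e$ and $J^\e$ are slowly varying in $\Omega$;
\item[(iii)] $\psi^\e(x+\e y)-e^{iy\cdot u^\e(x)}\psi^\e(x)\to0$ in $L^2_{\rm loc}(\Omega)$, for every $y\in\R^d$.
\end{itemize}
\end{theorem}

Thus the two measures can agree only if, seen from a typical point and on the scale $\e$, the wave function is a single plane wave.

\begin{proof}
Multiplying (iii) by $\overline{\psi^\e}$ gives \eqref{plane}. By Proposition \ref{propsuff} it therefore remains to derive \eqref{planechi} from (i). It is enough to do so along some subsequence of any given subsequence. Lemma \ref{lemenergy} shows that $\rho^\e$ is slowly varying. Fix $y$ and $\chi$ as above and consider the random functions \eqref{Gv}.

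\emph{Step 1: Compactness.} We apply \eqref{equi} on a compact neighborhood of $\supp\chi$. It gives a non-decreasing function $\omega$ with $\omega(0_+)=0$ such that, for every $S>0$ and all sufficiently small $\e$,
\begin{equation}\label{modulus}
\E|v^\e(s+h)-v^\e(s)|\le\omega(|h|),\qquad|s|\le S .
\end{equation}
Choose $\delta_j\in(0,1)$ with $\omega(\delta_j)\le4^{-j}$. The set of functions $v$ satisfying
\[
\|v\|_{L^1(-S-1,S+1)}\le M,\qquad\|v-\eta_{\delta_j}*v\|_{L^1(-S,S)}\le M2^{-j}\quad\text{for all }j\ge1
\]
is relatively compact in $L^1(-S,S)$. By \eqref{Gbound}, \eqref{modulus} and Markov's inequality, it contains $v^\e$ with probability at least $1-C_S/M$. The laws of $v^\e$ are thus tight on $L^1_{\rm loc}(\R)$. Along a subsequence, $v^\e$ converges in law to some $v$.

\emph{Step 2: The limit is stationary.} Fix $r\in\R$, put $x'=x+\e ry$, and indicate the base point by a subscript. Whenever $\rho^\e(x')>0$,
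\[
v^\e_x(\cdot+r)=\frac{\rho^\e(x')}{\rho^\e(x)}\,v^\e_{x'} .
\]
Since $\rho^\e$ is slowly varying, the quotient tends to $1$ in probability. For the same reason $\|\tau_{-ry}(\chi\rho^\e)-\chi\rho^\e\|_{L^1}\to0$, so the total variation distance between the laws of $x'$ and $x$ tends to zero. Hence $v(\cdot+r)$ and $v$ have the same law.

\emph{Step 3: The limit is constant.} Let $\mu$ be the image of the probability measure $\chi\beta/\int\chi\,d\rho=\chi w/\int\chi\,d\rho$ under $(x,p)\mapsto y\cdot p$. By \eqref{A3} it has a finite third absolute moment. The first formula in \eqref{char} says that the law of $v^\e(0)$ tends to $\mu$. If $F$ is bounded and $1$-Lipschitz, then \eqref{modulus} implies
\[
\Big|\int F\,d\mu-\frac1h\,\E\int_0^hF(v(s))\,ds\Big|\le\omega(h).
\]
By stationarity the second term does not depend on $h$. Therefore $\int F\,d\mu=\E\int_0^1F(v(s))\,ds$. On the other hand, \eqref{segment} and the second formula in \eqref{char} give
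\[
\E\exp\Big(i\int_0^rv\Big)=\lim_{\e\to0_+}\E\,G^\e(r)=\int e^{irp}\,d\mu,\qquad r\ge0 .
\]
By Proposition \ref{proprigid}, $v$ is almost surely constant.

\emph{Step 4: Conclusion.} For fixed $h\in(0,1)$ it follows that $\int_0^1v^\e-h^{-1}\int_0^hv^\e\to0$ in probability. By \eqref{modulus}, $\E|h^{-1}\int_0^hv^\e-v^\e(0)|\le\omega(h)$. Since $h$ is arbitrary, $\int_0^1v^\e-v^\e(0)\to0$ in probability. Lemma \ref{lemsegment} now yields \eqref{planechi}.
\end{proof}

\section{Case studies}\label{sec:cases}

The two constructions below show that \eqref{A2} cannot be removed from Theorem \ref{thmain}, and that the exponent in \eqref{A3} cannot be lowered. In both of them $\Omega=\R^d$, with arbitrary $d\ge1$.

\subsection{Oscillations below the wave-length}

Let $0\ne f\in C_c^\infty(\R^d;\R)$, let $\Theta(s)=\operatorname{dist}(s,2\Z)$, and put
\[
\psi^\e(x)=f(x)\cos(x_1/\e)\,e^{i\e\Theta(x_1/\e^2)} .
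\]
This sequence satisfies \eqref{A1}. The last factor tends to $1$ uniformly, so
\[
w=\tfrac14f(x)^2\big(\delta(p-e_1)+\delta(p+e_1)\big),
\]
and \eqref{A3} holds. Away from nodes, the velocity $u^\e=\Theta'(x_1/\e^2)e_1$ takes only the values $\pm e_1$. An integration by parts shows that $\rho^\e\,\Theta'(x_1/\e^2)\rightharpoonup0$. The two values therefore carry equal mass in the limit, and $\beta=w$. However, $\rho^\e=f^2\cos^2(x_1/\e)$ is not slowly varying.

\subsection{Momentum distributions with heavy tails}

By \eqref{stability}, $\mu[v]\ne\nu[v]$ for every non-constant periodic $v$. Nevertheless, these differences can cancel exactly in a mixture whose third absolute moment is infinite.

\begin{theorem}\label{thsharp}
There is a sequence of normalized $\psi^\e\in C_c^\infty(\R^d)$, uniformly bounded in $H^s_\e(\R^d)$ for every $s<3/2$, such that $\beta=w$ but $J^\e$ is not slowly varying.
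\end{theorem}

\begin{proof}
\emph{Step 1: The profiles.} For $b\in\R$ and $\lambda>0$ consider $g_{b,\lambda}(s)=e^{i(bs+\sin\lambda s)}$, which corresponds to $v(s)=b+\lambda\cos\lambda s$. Let $\mu_{b,\lambda}=\mu[v]$ and $\nu_{b,\lambda}=\nu[v]$. These are the images of $\mu_{0,1}$ and $\nu_{0,1}$ under $p\mapsto b+\lambda p$. Let $\mathcal J(z)=\langle e^{iz\cos}\rangle=1-z^2/4+z^4/64-\dots$ be the Bessel function of order zero. By \eqref{mucar},
\begin{equation}\label{profile}
\int e^{irp}\,d(\mu_{b,\lambda}-\nu_{b,\lambda})=e^{irb}\Big(\mathcal J\big(2\sin\tfrac{\lambda r}2\big)-\mathcal J(\lambda r)\Big)=e^{irb}\,\frac{(\lambda r)^4}{48}\,m(\lambda r),
\end{equation}
where $m$ is smooth, real and even, with $m(0)=1$.

\emph{Step 2: The mixture.} Put $P(b)=\int_{|b|}^\infty t^{-7}\sin^8t\,dt$. This function is even, decreasing in $|b|$, and comparable to $(1+|b|)^{-6}$. Since $P'(b)=-\sin b\,(\sin b/b)^7$, its Fourier transform $\widehat P(r)=\int P(b)e^{-irb}db$ is supported in $[-8,8]$. With $c_j=j/(j+1)$, define for $j\ge1$
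\[
Q_j(b)=c_jP(b)-c_{j-1}P(2b).
\]
Then $P/(2j^2)\le Q_j\le P$ and $\supp\widehat Q_j\subset[-16,16]$. Let $\zeta\in C_c^\infty(\R;\R)$ be even and equal to $1$ on $[-16,16]$. For small $\alpha>0$ define real even functions $k_j$ and $H_j$ by
\[
\widehat k_j(r)=\zeta(r)\Big(\frac1{m(\alpha r/j)}-1\Big),\qquad H_j=Q_j+k_j*Q_j .
\]
Thus $m(\alpha r/j)\widehat H_j(r)=\widehat Q_j(r)$ for all $r$. Because $m$ is even and $m(0)=1$, the function $\widehat k_j$ and each of its derivatives are $O(\alpha^2j^{-2})$. Hence $|k_j(b)|\le C\alpha^2j^{-2}(1+|b|)^{-8}$, and so $|k_j*Q_j|\le C\alpha^2j^{-2}P$. We fix $\alpha$ so small that $0<H_j\le2P$ for all $j$.

Let $\lambda_j=\alpha2^j/j$, a non-decreasing sequence, and define a measure on pairs $(b,\lambda)$ by
\[
\Pi=c\sum_{j\ge1}\lambda_j^{-4}H_j(2^{-j}b)\,db\otimes\delta_{\lambda_j}.
\]
For $0\le\kappa<3$ we have
\begin{equation}\label{Pimoments}
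\int(1+|b|+\lambda)^\kappa\,d\Pi\le C\sum_{j\ge1}j^4\,2^{(\kappa-3)j}<+\infty .
\end{equation}
We choose $c>0$ so that $\Pi$ is a probability measure. By \eqref{profile}, the characteristic function of $\int(\mu_{b,\lambda}-\nu_{b,\lambda})\,d\Pi$ is $cr^4/48$ times
\[
\sum_{j\ge1}m(\lambda_jr)\,2^j\widehat H_j(2^jr)=\sum_{j\ge1}2^j\widehat Q_j(2^jr)=\lim_{j\to\infty}c_j2^j\widehat P(2^jr)=0,\qquad r\ne0 .
\]
Consequently
\begin{equation}\label{mixture}
\int\mu_{b,\lambda}\,d\Pi=\int\nu_{b,\lambda}\,d\Pi .
\end{equation}

\emph{Step 3: The wave functions.} Let $\Pi_N$ be the image of $\Pi$ under the map which rounds $b$ towards zero to the grid $N^{-1}\Z\cap[-N,N]$ and replaces $\lambda$ by $\min(\lambda,\lambda_N)$. Then $\Pi_N\to\Pi$ weakly, and \eqref{Pimoments} holds for $\Pi_N$ uniformly in $N$. Write $\Pi_N$ as a finite sum $\sum_l\theta_l\delta_{z_l}$, where each $z_l$ is a pair $(b,\lambda)$. Choose real $f_l\in C_c^\infty(\{|x|<1/N\})$ with disjoint supports and $\|f_l\|_{L^2}^2=\theta_l$, and set
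\[
\psi_N^\e(x)=\sum_lf_l(x)\,g_{z_l}(x_1/\e).
\]
We identify measures on $\R$ with measures on the $p_1$-axis. For fixed $N$, \eqref{char} and periodic averaging show that the Wigner measure and the limiting Bohmian measure of $\psi_N^\e$ are
\[
w_N=\sum_lf_l^2\,dx\otimes\mu_{z_l},\qquad\beta_N=\sum_lf_l^2\,dx\otimes\nu_{z_l}.
\]
By \eqref{mixture} they have the same weak limit as $N\to\infty$. Expanding each $g_{z_l}$ in its rapidly convergent Fourier series, we find for $0\le s<3/2$
\[
\lim_{\e\to0_+}\|\psi_N^\e\|^2_{H^s_\e}=\iint(1+p^2)^s\,d\mu_{b,\lambda}(p)\,d\Pi_N\le C_s,
\]
with $C_s$ independent of $N$. Finally take $y=\pi e_1/\lambda_1$. The shift $\tau_y$ reverses the sign of $\cos(\lambda_1x_1/\e)$, so the current $J_N^\e$ of $\psi^\e_N$ satisfies
\[
\liminf_{\e\to0_+}\|\tau_yJ_N^\e-J_N^\e\|_{L^1}\ge\frac{4\lambda_1}\pi\,\Pi(\{\lambda=\lambda_1\})>0 .
\]
Choose $\e_N\downarrow0$ so that, at $\e=\e_N$, these limiting relations hold up to an error $1/N$. We require this for the first $N$ members of a countable dense family of test functions and for the exponents $s=3/2-1/j$, $1\le j\le N$. The sequence $\psi_N^{\e_N}$ is supported in the unit ball and has all the stated properties.
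\end{proof}

\section{Connection to the Schr\"odinger dynamics}\label{sec:dyn}

We return to \eqref{schro} and assume
\begin{equation}\label{A4}
\begin{gathered}
V\in C^1(\R^d;\R),\qquad V\ge0,\qquad\|\psi_0^\e\|_{L^2}=1,\\
\sup_\e\int\Big(\frac{\e^2}2|\nabla\psi_0^\e|^2+V|\psi_0^\e|^2\Big)dx<+\infty .
\end{gathered}\tag{A.4}
\end{equation}
The Hamiltonian is defined by its quadratic form. Then $\psi^\e\in C(\R;H^1(\R^d))$, and conservation of mass and energy gives \eqref{A1} uniformly in $t$. As in \cite{FKMS,MPS1,MPS2}, the limits $\beta$ and $w$ are taken weakly in time as well, along a subsequence. We regard them as measures on $\R_t\times\R^d_x\times\R^d_p$.

From now on $\Omega$ is an open subset of $\R_t\times\R^d_x$, and local norms refer to $dt\,dx$. The operators $\tau_y$ and $\nabla$ still act on $x$ only. With this convention \eqref{char}, \eqref{equi}, Lemmas \ref{lemenergy} and \ref{lemsegment} and Proposition \ref{propsuff} hold with the same proofs, since $t$ is merely an additional variable of integration.

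We first show that \eqref{A2} is automatic. The proof uses a truncated form of the multiplier known from local smoothing estimates and moment lemmas, cf.\ \cite{GMP,LiPe}.

\begin{lemma}\label{lemsmooth}
Under assumption \eqref{A4}, condition \eqref{A2} holds for every compact set $K\subset\R_t\times\R^d_x$.
\end{lemma}

\begin{proof}
Let $f\in C(\R;H^1)$ solve $i\e\partial_tf=-\frac{\e^2}2\Delta f+Vf+\e F$, with $F\in C(\R;L^2_{\rm loc})$. For a real vector field $X\in C_c^\infty(\R^d;\R^d)$ one has
\begin{equation}\label{virial}
\begin{aligned}
\frac d{dt}\int\e X\cdot\im(\bar f\nabla f)\,dx={}&\e^2\sum_{j,k}\int\partial_jX_k\,\re(\partial_j\bar f\,\partial_kf)\,dx\\
&-\int|f|^2\Big(\frac{\e^2}4\Delta\diver X+X\cdot\nabla V\Big)dx\\
&+\e\re\int\bar F\,(2X\cdot\nabla f+f\diver X)\,dx .
\end{aligned}
\end{equation}
To see this, mollify in $x$, treat $Vf+\e F$ as a source, and integrate by parts. Each resulting term passes to the limit for $f\in C(\R;H^1)$.

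For $|y|\le1$ we take $f=\tau_y\psi^\e-\psi^\e$ and $F=\e^{-1}(\tau_yV-V)\tau_y\psi^\e$. Uniformly in $t$ and $\e$,
\[
\|f\|_{L^2}\le C|y|,\qquad\|\e\nabla f\|_{L^2}\le C,\qquad\|F\|_{L^2(|x|\le2L)}\le C_L|y| .
\]
Let $X(x)=\zeta(x/L)\,x\,(1+|x|^2)^{-1/2}$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ for $|x|\le1$ and $\zeta=0$ for $|x|\ge2$. The symmetric part of $\nabla X$ is bounded below by $\zeta(x/L)(1+|x|^2)^{-3/2}-C/L$. Integrating \eqref{virial} in time, we get
\[
\int_{-T}^T\int_{|x|\le L}\frac{|\e\nabla f|^2}{(1+|x|^2)^{3/2}}\,dx\,dt\le\frac{C_T}L+C_{T,L}|y|,
\]
uniformly in $\e$. We let $y\to0$ and then $L\to\infty$.
\end{proof}

The third moment is not needed either. Once the modulus varies slowly, the continuity equation controls the divergence of the current and its curl is small, which leaves no room for oscillations of the phase.

\begin{theorem}\label{thdyn}
Let $\psi^\e$ solve \eqref{schro}, assume \eqref{A4}, and let $\Omega\subseteq\R_t\times\R^d_x$ be open. Then the following are equivalent:
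\begin{itemize}
\item[(i)] $\beta=w$ over $\Omega$;
\item[(ii)] $\int|p|^2\beta(t,x,dp)=\int|p|^2w(t,x,dp)$ as measures on $\Omega$;
\item[(iii)] $\e\nabla\sqrt{\rho^\e}\to0$ in $L^2_{\rm loc}(\Omega)$;
\item[(iv)] $\rho^\e$ is slowly varying in $\Omega$.
\end{itemize}
In this case $J^\e$ is slowly varying in $\Omega$ and \eqref{planeL2} holds.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By Lemmas \ref{lemenergy} and \ref{lemsmooth}, (ii) implies (iii), and (iii) is equivalent to (iv). In view of Proposition \ref{propsuff}, it remains to deduce from (iii) that $J^\e$ is slowly varying. All limits and bounds below are in $L^1_{\rm loc}(\Omega)$.

We shall use the interpolation inequality
\begin{equation}\label{interp}
\|\e\nabla U\|_{L^1}\le C\big(a^{-1}\|U\|_{L^1}+a\|\e^2\Delta U\|_{L^1}\big),\qquad a>0 .
\end{equation}
It follows from $U=e^{s\Delta}U-\int_0^se^{r\Delta}\Delta U\,dr$ with $s=a^2\e^2$, since $\nabla e^{r\Delta}$ has norm at most $Cr^{-1/2}$ on $L^1$. It may be applied in $x$ or in $t$, and integrated over the other variable. We apply it after multiplication by a fixed cut-off in $C_c^\infty(\Omega)$. Derivatives falling on the cut-off will only produce terms of order $\e$.

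Let $0\le\eta\in C_c^\infty(\R^d)$ have integral one, and write $f_\eta=\int\eta(y)\tau_yf\,dy$. Any scaled derivative $\e\partial_{x_j}$ of $f_\eta$ can be moved onto $\eta$. So if $f^\e$ is bounded, or tends to zero, the same holds for all scaled $x$-derivatives of $f^\e_\eta$. The densities satisfy
\begin{gather*}
\partial_t\rho^\e+\diver J^\e=0,\\
\partial_tJ^\e+\diver\re\big(\e\nabla\overline{\psi^\e}\otimes\e\nabla\psi^\e\big)+\rho^\e\nabla V=\frac{\e^2}4\nabla\Delta\rho^\e,
\end{gather*}
the second equation being \eqref{virial} with $F=0$. It shows that $\e\partial_tJ^\e_\eta$ and all its scaled $x$-derivatives are bounded.

Put $U^\e=\e\nabla\rho^\e_\eta$. By (iii), $U^\e\to0$. The continuity equation gives
\[
\e\partial_tU^\e=-\e^2\nabla\diver J_\eta^\e,
\]
so $\e\partial_tU^\e$ and $(\e\partial_t)^2U^\e$ are bounded. We apply \eqref{interp} in the variable $t$, let $\e\to0_+$ and then $a\to0$. This yields
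\begin{equation}\label{div}
\e^2\nabla\diver J^\e_\eta\to0 .
\end{equation}
Next, in the sense of distributions,
\[
\e(\partial_jJ_k^\e-\partial_kJ_j^\e)=2\e^2\im\big(\partial_j\overline{\psi^\e}\,\partial_k\psi^\e\big)=2\sqrt{\rho^\e}\,\big(u_k^\e\,\e\partial_j\sqrt{\rho^\e}-u_j^\e\,\e\partial_k\sqrt{\rho^\e}\big).
\]
This tends to zero by (iii) and \eqref{Ekin}. Together with \eqref{div} we obtain
\[
\e^2\Delta(J_k^\e)_\eta=\e^2\partial_k\diver J^\e_\eta+\sum_j\e\partial_j\big(\e\partial_jJ_k^\e-\e\partial_kJ_j^\e\big)_\eta\to0 .
\]
Now apply \eqref{interp} in the variable $x$, let $\e\to0_+$ and then $a\to\infty$. We find $\e\nabla J_\eta^\e\to0$, so $J^\e_\eta$ is slowly varying. By \eqref{equi}, $J^\e_\eta-J^\e\to0$ uniformly in $\e$ as the support of $\eta$ shrinks to the origin. Hence $J^\e$ is slowly varying.
\end{proof}

\begin{corollary}\label{cordyn}
Under the assumptions of Theorem \ref{thdyn}, each of the following conditions implies $\beta=w$ over $\Omega$:
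\begin{itemize}
\item[(a)] $\rho^\e$ converges strongly in $L^1_{\rm loc}(\Omega)$;
\item[(b)] $w$ is mono-kinetic over $\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (a) implies (iv). Under (b), write $w=\rho\,\delta(p-u)$. Then $\beta$ has density $\rho$ and current $\rho u$, and Jensen's inequality gives
\[
\int|p|^2\beta(t,x,dp)\ge\rho|u|^2=\int|p|^2w(t,x,dp).
\]
The opposite inequality is contained in \eqref{second}. Hence (ii) holds.
\end{proof}

\begin{remark}
Part (a) covers WKB solutions before caustics \cite[Proposition 6.1]{MPS1}, without using any information on the current or the phase. Part (b) extends \cite[Theorem 2.2]{MPS2} from $d=1$ to all dimensions and removes the hypothesis on the initial measures. Theorem \ref{thdyn} itself assumes no WKB structure, and applies equally before and after caustics.
\end{remark}

\end{document}
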